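# Conformal mappings in perturbative QCD beyond the principal value

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-power expansions based on the conformal mapping of the cut Borel plane converge, under a condition on their coefficients, to the principal value of the Borel–Laplace integral. This value violates nonlinear relations between observables by power corrections. We construct non-power expansions that converge to Écalle's median sum, which respects such relations, or to any other averaged Borel sum. We assume that the Borel transform has singularities only at the integers, on every sheet, and obeys a mild growth bound. The expansions converge absolutely for $\mathrm{Re}\,t>\sigma$, where $t=1/(\beta_0a)$ and $\sigma$ bounds the exponential growth of the averaged Borel transform. At every order they have the smallest possible worst-case error. For the median sum this error is $N^{-\kappa}$ up to logarithms, where $N$ is the number of known coefficients and $\kappa=(\mathrm{Re}\,t-\sigma)/\ln(3+2\sqrt2)$. We also prove that no multiplicative average with nonnegative symmetric weights can be computed at a stretched-exponential rate.

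## 1 Introduction

Since Dyson's argument for QED [1], the perturbative series of quantum field theory have been regarded as asymptotic. In QCD, the factorial growth of their coefficients is reflected in the ultraviolet (UV) and infrared (IR) renormalons of the Borel transform [2]. The IR renormalons obstruct the Borel–Laplace integral. The resulting ambiguity has the size of the power corrections in the operator product expansion (OPE) [3].

Conformal mappings, long used to accelerate series in particle physics [4], can turn such a series into a convergent one. Caprini and Fischer [5] expanded the Borel transform in the variable $w$ that maps the doubly cut plane onto a disk, and integrated each term with the principal value (PV) prescription. Caprini [6] extended the construction to arbitrary positions of the cuts and reviewed the conjecture [7] that it could replace the OPE. Convergence was obtained when the coefficients of $w^n$ grow more slowly than $e^{\varepsilon\sqrt n}$ for every $\varepsilon>0$. The strongest version known to us [8] allows the growth $e^{c\sqrt n}$, in a domain of couplings that depends on $c$. A leading power correction to these series was studied in [9].

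The limit of all these series is the PV sum. But the PV sum of a product is not the product of the PV sums. Écalle removed this defect by averaging the Borel transform over many Riemann sheets [10, 11]; see [12] for differential equations and [13] for field theory. In the $O(4)$ sigma model, the numerical evidence of [14] shows that the exact energy follows the median sum and departs from the PV sum.

These averages require the Borel transform on infinitely many sheets, whereas a calculation supplies finitely many coefficients. Existing approaches estimate the first few alien derivatives [14] or fit a differential equation to the series [15]. Costin and Dunne [16] proved that uniformization reconstructs the Borel transform optimally at a given point of its Riemann surface. An averaged sum, however, involves exponentially many paths approaching the boundary of that surface. We know of no earlier convergence theorem or error bound for computing it from finitely many coefficients.

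Here we obtain a convergent non-power expansion for every averaged sum and determine the exact exponent of convergence for the median. The expansions are defined in Sect. 2, and their properties are proved in Sect. 3. Sect. 4 discusses the relation to the OPE. Sect. 5 treats models of the Adler function and a solvable nonlinear example, and Sect. 6 concludes.

## 2 Conformal mapping of the ramified Borel plane

### 2.1 Averaged Borel sums

Put $a=\alpha_s/\pi$ and $t=1/(\beta_0a)$. We write an observable and its Borel transform as

$$F\sim\sum_{n\ge0}\frac{n!\,b_n}{t^{n+1}},\qquad B(u)=\sum_{n\ge0}b_nu^n .\tag{1}$$

We assume that $B$ converges near $u=0$ and can be continued along every path that leaves the origin and afterwards avoids the integers. Renormalons at half-integers are covered by rescaling $u$.

Let $\epsilon=(\epsilon_1,\dots,\epsilon_k)$ be a word in the signs $\pm$, of length $|\epsilon|=k$. It describes a path that passes above the point $u=j$ if $\epsilon_j=+$ and below it otherwise. The last piece of this path, from $k-\frac12$ to $k+\frac12$ on the appropriate sheet, is denoted by $\gamma_\epsilon$. By an *average* we mean weights $m(\epsilon)\ge0$ with

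$$m(\emptyset)=1,\qquad m(\epsilon+)+m(\epsilon-)=m(\epsilon),\qquad m(-\epsilon)=m(\epsilon).\tag{2}$$

The corresponding sum is

$$F_m(t)=\sum_{k\ge0}I_k(t),\qquad I_0=\int_0^{1/2}e^{-tu}B\,du,\qquad I_k=\sum_{|\epsilon|=k}m(\epsilon)\int_{\gamma_\epsilon}e^{-tu}B\,du .\tag{3}$$

For integrable singularities, (3) is the Laplace transform of the function $mB$, which on $k<u<k+1$ is the weighted mean of the $2^k$ branches of $B$. The average is *multiplicative* if $m(B_1*B_2)=mB_1*mB_2$, where $*$ is the Borel convolution.

The PV prescription gives weight $\frac12$ to each of the two constant words. The *median* gives to a word with $n_+$ plus signs and $n_-$ minus signs the weight

$$m(\epsilon)=\frac1\pi\int_0^1v^{n_+-1/2}(1-v)^{n_--1/2}\,dv\ \ge\ \frac{4^{-k}}{\pi}.\tag{4}$$

The median is multiplicative [10, 11].

### 2.2 The uniformizing variable

We use the modular uniformization of [16], rotated so as to be real. Let $\lambda$ be the elliptic modular function, $\mathrm{Im}\,x>0$ and $z=e^{i\pi x/2}$. Set

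$$u=\frac1{2\pi i}\ln\Big[1-\lambda\Big(\frac{x-1}2\Big)\Big]=\frac8\pi\sum_{j\ge0}(-1)^j\arctan z^{2j+1}.\tag{5}$$

The series follows from the product formula for $1-\lambda$. The map $x\mapsto u$ is the universal covering of $\mathbb C\setminus\mathbb Z$. Our assumption therefore says that $B=\sum c_nz^n$ is holomorphic for $|z|<1$. Each $c_n$ is determined by $b_0,\dots,b_n$.

For $\mathrm{Im}\,x\ge1$, (5) gives $|u|\le(8/\pi)|z|/(1-|z|^2)^2<0.6$. Since $\lambda((i-1)/2)=2$, we have $u(i)=\frac12$ and $u(\pm2+i)=-\frac12$. The maps $g_\pm(x)=1/(\pm2-x)$ act on $(x-1)/2$ as elements of $\Gamma(2)$, so they shift $u$ by an integer. Evaluation at $x=\pm2+i$ shows that

$$u(g_\pm x)=u(x)+1.\tag{6}$$

Write $g_\epsilon=g_{\epsilon_1}\circ\dots\circ g_{\epsilon_k}$ and $x_\epsilon=g_\epsilon(i)$. The hyperbolic segment from $\pm2+i$ to $i$ has $\mathrm{Im}\,x\ge1$ and passes above or below $u=0$, respectively. We can thus take $\gamma_\epsilon$ to be the hyperbolic segment from $x_{\epsilon_1\dots\epsilon_{k-1}}$ to $x_\epsilon$, and $|u-k|<0.6$ on it. These arcs form a binary tree. Its stem $[i,i\infty)$ is the contour of $I_0$.

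Every arc has hyperbolic length $\ln\omega$, where

$$\omega=3+2\sqrt2 .$$

Hence $\mathrm{Im}\,x\ge\omega^{-k}$ on all arcs with $|\epsilon|\le k$. Multiplying the matrices of $g_\pm$ gives

$$\mathrm{Im}\,x_\epsilon=\frac1{q_k^2+q_{k-1}^2},\qquad q_j=2\epsilon_jq_{j-1}-q_{j-2},\qquad q_0=1,\quad q_{-1}=0.\tag{7}$$

By induction, $q_j/q_{j-1}$ has sign $\epsilon_j$ and modulus greater than 1. At a sign change, $|q_j|=2|q_{j-1}|+|q_{j-2}|$. For a constant word $|q_j|=j+1$, and for an alternating word the $|q_j|$ are Pell numbers. Consequently,

$$\mathrm{Im}\,x_\epsilon\le4^{-J}\ \ \text{for a word with $J$ sign changes},\qquad \mathrm{Im}\,x_\epsilon\le2\omega^{-k}\ \ \text{for an alternating word}.\tag{8}$$

### 2.3 The growth condition and the new expansion

Let $\rho(u)=\min(1,\mathrm{dist}(u,\mathbb Z))$. Denote by $\ell$ the distance on the Riemann surface from the point $u=\frac12$ of the first sheet, in the metric $ds=|du|/\rho(u)$. Then $|u|\le\ell+\frac12$ and $1/\rho\le2e^{\ell}$.

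Throughout, $C$ and $c$ are positive constants independent of $N$, $k$, $\epsilon$ and $B$, and $\mathrm d_h$ is the hyperbolic distance. For every word $\eta$,

$$\mathrm{Im}\,x\ge e^{-C\ell(x)},\qquad \ell(x)\le C\big(|\eta|+e^{\mathrm d_h(x,x_\eta)}\big).\tag{9}$$

To see this, note that $ds$ and the hyperbolic metric $ds_h$ descend to the thrice-punctured sphere $(\mathbb C\setminus\mathbb Z)/\mathbb Z$. Near a puncture with local coordinate $v$, they are comparable to $|dv|/|v|$ and $|dv|/(|v|\ln|1/v|)$, respectively. Thus $c\le ds/ds_h\le Ce^{r}$, where $r$ is the hyperbolic distance from the image of $i$. The lower bound gives the first inequality. The second follows by integrating the upper bound along the tree to $x_\eta$ and then along a geodesic to $x$.

Fix $p>1$ and $\sigma>0$. Introduce the moments

$$M_{kj}=\sum_{|\epsilon|=k}m(\epsilon)\int_{\gamma_\epsilon}(u-k)^jB\,du ,\tag{10}$$

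and let $\mathcal H$ be the space of holomorphic functions in the disk for which

$$\|B\|^2=\int_{|z|<1}|B|^2e^{-2\ell^p}d^2z+\sum_{k\ge1}e^{-2\sigma k}\sum_{j\ge0}|M_{kj}|^2<\infty .\tag{11}$$

The first term is finite if $|B|\le C\exp(C\ell^{p_0})$ for some $p_0<p$. This admits poles, power and logarithmic branch points, and factorial growth along paths with many crossings. The second term expresses the exponential bound needed for (3) to converge. It is finite in either of two cases:

- $\sum_{|\epsilon|=k}m(\epsilon)\max_{\gamma_\epsilon}|B|\le Ce^{\sigma_0k}$ for some $\sigma_0<\sigma$;
- the singularities are integrable and $\int_0^\infty e^{-\sigma u}|mB|\,du<\infty$.

The mean value inequality and the maximum principle give $|B|\le C\|B\|$ for $\mathrm{Im}\,x\ge\frac12$. For $\mathrm{Im}\,x<\frac12$, the mean value inequality gives

$$|B(x)|\le\frac{C\|B\|}{\mathrm{Im}\,x}\,\exp\Big(\max_{\mathrm d_h(x,x')\le1}\ell(x')^p\Big).\tag{12}$$

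Convergence in norm therefore implies locally uniform convergence, and Fatou's lemma shows that $\mathcal H$ is a Hilbert space. Expanding $e^{-t(u-k)}$ in (3), we also find

$$|I_k(t)|\le e^{|t|-k(\mathrm{Re}\,t-\sigma)}\|B\|,\qquad k\ge1.\tag{13}$$

Let $\mathcal H_n$ be the closed subspace of functions that are $O(u^n)$ at the origin. Since $z^n\in\mathcal H$, the subspace $\mathcal H_{n+1}$ has codimension one in $\mathcal H_n$. Let $e_n\in\mathcal H_n$ be the unit vector orthogonal to $\mathcal H_{n+1}$ with positive leading coefficient. The $e_n$ form an orthonormal basis, because $\bigcap\mathcal H_n=\{0\}$. They have real Taylor coefficients, because complex conjugation preserves (11).

Writing $B=\sum d_ne_n$, we arrive at the expansion

$$F_m(t)=\sum_{n\ge0}d_n\,\mathcal W_n(t),\qquad \mathcal W_n(t)=\text{the sum (3) with }B=e_n .\tag{14}$$

It has the same formal structure as the expansions of [5, 6]. The functions $\mathcal W_n$ do not depend on the observable or on the truncation order. The coefficients do not depend on the coupling, and follow from the triangular system

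$$b_j=\sum_{n\le j}d_n\,[u^j]e_n ,$$

where $[u^j]$ extracts a Taylor coefficient. As $t\to+\infty$, the terms with $k\ge1$ in (3) are exponentially small. By Watson's lemma, $\mathcal W_n$ starts at order $a^{n+1}$, and the first $N$ terms of (14) reproduce the first $N$ perturbative coefficients.

## 3 Properties of the expansions

Fix $t$ with $\mathrm{Re}\,t>\sigma$, and define

$$E_N(t)=\Big(\sum_{n\ge N}|\mathcal W_n(t)|^2\Big)^{1/2},\qquad \kappa=\frac{\mathrm{Re}\,t-\sigma}{\ln(3+2\sqrt2)} .\tag{15}$$

Constants may depend on $p$, $\sigma$ and $t$, and estimates in $N$ are understood for large $N$.

**Theorem 1.** *For every average and every $B\in\mathcal H$, the series (14) converges absolutely to $F_m(t)$, uniformly on compact subsets of $\mathrm{Re}\,t>\sigma$. Its error after $N$ terms is at most $E_N(t)\|B\|$. Any estimate of $F_m(t)$ computed from $b_0,\dots,b_{N-1}$, linear or not, has an error of at least $E_N(t)$ for some $B$ with $\|B\|\le1$.*

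**Theorem 2.** *For the median,*

$$c\,N^{-\kappa}\le E_N(t)\le C\,N^{-\kappa}(\ln N)^{2p\kappa}.\tag{16}$$

*The upper bound holds for every average. The lower bound holds whenever the alternating words satisfy $\ln(1/m(\epsilon))=o(|\epsilon|^p)$.*

**Theorem 3.** *Let $p>2$. For every multiplicative average,*

$$E_N(t)\ge\exp(-C\ln^2N).\tag{17}$$

*For the PV weights, by contrast, $E_N(t)\le\exp(-cN^{1/(2p+2)})$.*

### 3.1 Convergence and optimality

Theorem 1 follows from the Hilbert space argument of Golomb and Weinberger [17]. By (13), $B\mapsto F_m(t)$ is a bounded functional, with norm locally bounded in $t$. Hence $\sum|\mathcal W_n(t)|^2$ is finite and locally bounded. The Cauchy–Schwarz inequality gives the convergence and the error bound.

The norm of the functional on $\mathcal H_N$ is $E_N(t)$, and it is attained at some unit vector $B$. The first $N$ coefficients of both $B$ and $-B$ vanish, while their sums differ by $2E_N(t)$. Any estimate must therefore miss one of the two sums by at least $E_N(t)$. For real $t$, the extremal $B$ can be chosen with real coefficients. This proves Theorem 1.

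### 3.2 The upper bounds

The main difficulty is that $B$ may be very large near the boundary of the disk. We avoid those regions by a second mapping, which depends on the order. It combines a classical Euler-type transformation with the idea of order-dependent mappings [18].

For $1/N\le Y\le1$, put

$$\alpha=1-\frac1{\ln N},\qquad \phi(y)=1-(1-y)^\alpha,\qquad r=e^{-\pi Y/4},\qquad y_0=1-(1-r)^{1/\alpha},$$

so that $\phi(y_0)=r$. Define

$$B_N(z)=\sum_{n<N}\chi_nc_nz^n,\qquad \chi_n=r^{-n}\sum_{j<N}y_0^j\,[y^j]\phi(y)^n .\tag{18}$$

**Lemma 1.** *Let $x_0$ lie on the stem or on an arc $\gamma_\epsilon$ with $|\epsilon|\le k$, and let $\mathrm{Im}\,x_0\ge Y$. Then, at $z_0=e^{i\pi x_0/2}$,*

$$|B-B_N|\le C\|B\|\exp\big[C(k+\ln N)^{2p}-cNY\big].\tag{19}$$

*Proof.* For $|y|<1$, write $1-y=\varrho e^{i\varphi}$, where $|\varphi|<\pi/2$ and $\varrho<2\cos\varphi$. Concavity gives

$$\varrho^\alpha\le2\alpha\cos\varphi+1-\alpha,\qquad \cos\alpha\varphi\ge\alpha\cos\varphi+1-\alpha .$$

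It follows that $1-|\phi|^2=\varrho^\alpha(2\cos\alpha\varphi-\varrho^\alpha)\ge(1-\alpha)|1-\phi|$. Thus $|\phi|<1$ and

$$|1-\phi|\le2\ln N\,(1-|\phi|).\tag{20}$$

We next bound $B$ at the points $z=z_0\phi(y)/r$. Since $r\ge|z_0|^{1/2}$, they satisfy $\mathrm{Im}\,x\ge\frac12\mathrm{Im}\,x_0$. If $\mathrm{Im}\,x\ge\frac12$, then $|B|\le C\|B\|$; this covers the case of the stem. Otherwise, (20) and $1-|\phi|\le1-|z|\le\frac\pi2\mathrm{Im}\,x$ allow us to choose $x$ with

$$|\mathrm{Re}\,(x-x_0)|\le C\ln N\ \mathrm{Im}\,x .$$

Let $\eta$ be the longest prefix of $\epsilon$ with $\mathrm{Im}\,x_\eta\ge\mathrm{Im}\,x$. Along an arc, the imaginary part changes by at most a factor $\omega$, so $\mathrm{Im}\,x_\eta\le2\omega\,\mathrm{Im}\,x$. Each of the at most $k$ arcs between $x_\eta$ and $x_0$ then has Euclidean diameter at most $C\,\mathrm{Im}\,x$. Hence

$$|x-x_\eta|\le C(k+\ln N)\,\mathrm{Im}\,x,\qquad e^{\mathrm d_h(x,x_\eta)}\le C(k+\ln N)^2 .$$

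By (9), (12) and $\mathrm{Im}\,x\ge1/(2N)$, the function $y\mapsto B(z_0\phi(y)/r)$ is bounded in the unit disk by $C\|B\|\exp[C(k+\ln N)^{2p}]$.

Its value at $y_0$ is $B(z_0)$, and the value of its Taylor polynomial of degree $N-1$ is $B_N(z_0)$. Cauchy's estimate bounds the difference by the supremum times $y_0^N/(1-y_0)$. Finally, $1-r\ge Y/2$ gives

$$1-y_0\ge\tfrac12Y(2N)^{-1/(\ln N-1)}\ge cY,$$

and (19) follows. ∎

Now choose the largest $k$ such that $\omega^k\le N/(A\ln^{2p}N)$, and set $Y=\omega^{-k}$. For a sufficiently large constant $A$, the exponent in (19) is at most $-\ln^{2p}N$ on the whole tree up to level $k$. Define

$$F^{(N)}(t)=\sum_{n<N}\chi_nc_n\sum_{j\le k}I_j[z^n](t),\tag{21}$$

where $I_j[z^n]$ is the integral in (3) with $B=z^n$. The weights at each level add up to 1. Using Lemma 1 up to level $k$ and (13) beyond it, we obtain

$$|F_m-F^{(N)}|\le C\|B\|\big(e^{-\ln^{2p}N}+\omega^{-k\kappa}\big)\le C\|B\|\,N^{-\kappa}(\ln N)^{2p\kappa}.\tag{22}$$

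For $B\in\mathcal H_N$ we have $F^{(N)}=0$, so (22) proves the upper bound in (16). It also shows that the explicit formula (21) attains this bound without knowledge of the basis $e_n$.

For the PV weights only constant words contribute, and (7) permits $Y=c/k^2$. Take $k=\lfloor c_1N^{1/(2p+2)}\rfloor$ with $c_1$ small. The exponent in (19) is then at most $-k^{2p}$, and (13) gives the second statement of Theorem 3.

### 3.3 The lower bound

We construct a Borel transform that is invisible to the first $N$ coefficients and whose sum is dominated by a single arc.

**Lemma 2.** *There is $\delta>0$ with the following property. Suppose that a word $\epsilon$ of length $k$ ends with a sign change and satisfies*

$$\mathrm{Im}\,x_\epsilon\le1/N,\qquad k+\ln(1/m(\epsilon))\le\delta\ln^pN .\tag{23}$$

*Then $E_N(t)\ge c\,e^{-k(\mathrm{Re}\,t-\sigma)}$.*

*Proof.* By symmetry we may assume $\epsilon=(\eta,-,+)$. Put $g=g_\eta g_-$.

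*Step 1: the tree in the coordinate $y=g^{-1}(x)$.* Let $U$ be the closed unit half-disk. Its images $D_\pm=g_\pm(U)$ are the half-disks on the intervals $\pm[\frac13,1]$. The arcs $[i,g_\pm(i)]$ lie in $U$ and avoid the interiors of $D_\pm$.

By induction on $|\eta|$, the descendants of $x_\eta$ lie in $g_\eta(U)$, and the rest of the tree lies in $g_\eta(\{|x|\ge1\})$. The latter set also contains the stem and all translates of the tree and stem by $4j$, $j\ne0$.

Since $g_-^{-1}(x)=-2-1/x$, the images of all these sets are as follows:

- $\gamma_\epsilon$ becomes the arc $\Gamma=[i,(2+i)/5]$, and its descendants lie in $D_+$.
- Everything else lies in $D_-$, in the half-disks on $[-3,-1]$ and $[-5,-3]$, or on the hyperbolic segments $[-2+i,-4+i]$, $[-2+i,i]$ and $[i,g_-(i)]$.

The sets in the second group are contained in the rectangle $R=\{-5\le\mathrm{Re}\,y\le0,\ 0\le\mathrm{Im}\,y\le\sqrt2\}$. The compact set $K=R\cup\Gamma\cup D_+$ consists of two disjoint convex sets joined by an arc. Its complement is connected, and it does not depend on $\epsilon$.

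*Step 2: a peak on $\Gamma$.* Fix an interior point $y_*$ of $\Gamma$. Choose a real function $\vartheta$ on $K$ that is constant on $R$ and on $D_+$ and vanishes at $y_*$. Along $\Gamma$, let it have a continuous derivative with respect to arclength that is positive in the interior and zero at the ends. Then $|\vartheta(y)|\ge c|y-y_*|$ on $K$.

Put $v=1/(y+i)$. The derivative $d\vartheta/dv$ is continuous on $K$ and vanishes in its interior. By Mergelyan's theorem [19], it is a uniform limit of polynomials in $v$. Integrating a good approximation from $y_*$, we obtain a polynomial $\theta$ in $v$ with $|\theta-\vartheta|\le\frac14|\vartheta|$ on $K$. This function is bounded in the upper half-plane and satisfies

$$\theta(y_*)=0,\qquad\theta'(y_*)\ne0,\qquad\mathrm{Re}\,\theta(y)^2\ge c|y-y_*|^2\quad(y\in K).\tag{24}$$

*Step 3: the test function.* Let $\nu=A[k+\ln(1/m(\epsilon))]$, with a large constant $A$. Since $\omega^{-k}\le1/N$, we have $\nu\to\infty$ as $N\to\infty$. Define

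$$B=z^N\sum_{j\in\mathbb Z}\frac{\exp\big[-\nu\,\theta\big(g^{-1}(x+4j)\big)^2\big]}{(x+4j+i)^2}.\tag{25}$$

The sum is bounded and has period 4 in $x$. Hence $B$ is holomorphic in $z$ and belongs to $\mathcal H_N$, with $|B|\le Ce^{C_0\nu}|z|^N$ for a constant $C_0$.

By Step 1 and (24), $B=O(e^{-c\nu})$ on the stem and the tree, apart from the term $j=0$ on $\gamma_\epsilon$. That term is $O(e^{-c\nu|y-y_*|^2})$. The moments therefore obey

$$|M_{lj}|\le C(0.6)^j\big[\delta_{lk}\,m(\epsilon)\nu^{-1/2}+e^{-c\nu}\big].$$

For the first term of (11) we distinguish two regions.

- Where $\ell^p\ge2C_0\nu$, we have $|B|e^{-\ell^p}\le Ce^{-C_0\nu}$.
- Elsewhere, (9) and (23) give $\mathrm{Im}\,x\ge N^{-1/2}$, provided $\delta$ is small in terms of $A$. Then $|z|^N\le e^{-\sqrt N}\le e^{-2C_0\nu}$, and the same bound holds.

Altogether,

$$\|B\|\le C\big[m(\epsilon)\,\nu^{-1/2}e^{-\sigma k}+e^{-c\nu}\big].\tag{26}$$

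*Step 4: its sum.* By (6),

$$F_m(t)=m(\epsilon)\,e^{-t(k-1)}\int_\Gamma h(y)e^{-\nu\theta(y)^2}dy+O(e^{-c\nu}),\qquad h(y)=\frac{e^{-tu(y)}u'(y)\,e^{i\pi Ng(y)/2}}{(g(y)+i)^2}.$$

On $\Gamma$ we have $|g|\le1$, $\mathrm{Im}\,g\le\omega/N$ and $|g'|=\mathrm{Im}\,g/\mathrm{Im}\,y\le C/N$. Also $u'\ne0$, since $u$ is a covering map. Thus $|h(y_*)|\ge c$ and $|h'|\le C$, uniformly in $N$ and $\epsilon$. Laplace's method and (24) give

$$\int_\Gamma h\,e^{-\nu\theta^2}dy=\frac{h(y_*)}{\theta'(y_*)}\sqrt{\frac\pi\nu}+O(\nu^{-1}).$$

For large $A$, the terms $e^{-c\nu}$ here and in (26) are negligible compared with $m(\epsilon)\nu^{-1/2}e^{-k\,\mathrm{Re}\,t}$. Hence $|F_m(t)|/\|B\|\ge c\,e^{-k(\mathrm{Re}\,t-\sigma)}$. ∎

Take an alternating word of the smallest length $k$ for which $\omega^k\ge2N$. By (8), it satisfies the first condition in (23). It satisfies the second if $\ln(1/m(\epsilon))=o(k^p)$, which holds for the median by (4). Lemma 2 gives $E_N\ge c\,\omega^{-k\kappa}\ge c'N^{-\kappa}$. This completes the proof of Theorem 2.

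### 3.4 Arbitrary multiplicative averages

To prove (17), we show that multiplicativity forces some weight onto words with many sign changes.

We use Écalle's algebraic criterion [10, 11], in the language of quasi-symmetric functions [20]. For $\mathcal D\subset\{1,\dots,k-1\}$, let $\mathsf L_{k,\mathcal D}$ be the fundamental quasi-symmetric function. Let $\epsilon^{\mathcal D}$ be the word of length $k$ with minus signs exactly at the positions in $\mathcal D$. The criterion states that $m$ is multiplicative if and only if the linear functional

$$\zeta(1)=1,\qquad\zeta(\mathsf L_{k,\mathcal D})=(-1)^{|\mathcal D|}\,m(\epsilon^{\mathcal D})\tag{27}$$

is an algebra homomorphism.

The $k$-th power sum equals $\sum_{\mathcal D}(-1)^{|\mathcal D|}\mathsf L_{k,\mathcal D}$. Its image under $\zeta$ is the total weight of the words of length $k$ ending in $+$, which is $\frac12$ by (2).

Let $\mathsf s$ be the Schur function of the $n\times n$ square, and put $k=n^2$. We need three standard facts [21, Sects. 7.19 and 7.21], in which $H$ is the product of the hook lengths:

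- $\mathsf s=\sum_T\mathsf L_{k,\mathrm{Des}\,T}$, where $T$ runs over the standard tableaux of this shape. Here $j\in\mathrm{Des}\,T$ means that $j+1$ stands in a lower row than $j$.
- There are $k!/H$ such tableaux.
- If all power sums are given the value $v$, then $\mathsf s$ takes the value $H^{-1}\prod_{i,j=1}^n(v+j-i)$.

With $v=\frac12$, the last fact gives $|\zeta(\mathsf s)|\ge2^{-k}/H$. By the first two, some tableau $T$ satisfies

$$m(\epsilon^{\mathrm{Des}\,T})\ge2^{-k}/k!\,.\tag{28}$$

Consider two consecutive diagonal entries of $T$. To pass from one to the next through successive integers, one must move down and to the right. Only a descent moves down, and only a non-descent moves to the right. Each of the $n-1$ disjoint intervals between diagonal entries therefore contains both signs, so the word has at least $n-1$ sign changes.

Choose $n=\lceil\log_4N\rceil+1$ and cut the word just after its last sign change. By (2), this does not decrease its weight. The resulting word $\epsilon$ has length $O(\ln^2N)$ and, by (8), $\mathrm{Im}\,x_\epsilon\le1/N$. By (28), $\ln(1/m(\epsilon))=O(\ln^2N\,\ln\ln N)$. For $p>2$ the conditions (23) hold, and Lemma 2 gives (17). This completes the proof of Theorem 3.

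## 4 Averaged sums versus OPE

Let $F_\pm$ be the two lateral sums of a series $F$. Lateral summation respects products, which gives the familiar identity

$$\mathrm{PV}[F^2]-\big(\mathrm{PV}[F]\big)^2=\tfrac14(F_+-F_-)^2 .\tag{29}$$

If the first IR renormalon is at $u_{IR}$, the right-hand side is of order $e^{-2u_{IR}t}$, up to powers of $t$. For the Adler function at momentum $Q$, it is a power correction of order $\Lambda^8/Q^8$. Duality violations that decrease exponentially in $Q$ cannot compensate it.

The Borel transforms of $F$ and $F^2$ are analytic in the same cut plane, so the method of [5, 6] applies equally to both. By (29), it cannot return the exact value of both. The conjecture of [6, 7] therefore cannot hold as a general principle with the PV prescription.

The expansion (14) with median weights is free of this obstruction. Its limit includes the real power corrections by which the median differs from the PV sum, and it obtains them from the perturbative coefficients alone.

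Theorem 2 gives the cost. A guaranteed error of order $e^{-k(\mathrm{Re}\,t-\sigma)}$ requires $(3+2\sqrt2)^k$ coefficients, up to a power of $k$, and this many suffice. Asymptotically, each further power of $\Lambda^2/Q^2$ multiplies the required order by about $5.83$. By Theorem 3, no other multiplicative average of the type (2) restores the stretched-exponential convergence of the PV expansions.

This does not make the OPE superfluous. Contributions that leave no trace in the perturbative coefficients, such as those identified in the $O(3)$ sigma model [22], must still be added separately.

## 5 Applications

### 5.1 Models of the Adler function

In the large-$\beta_0$ limit, in the $\overline{\rm MS}$ scheme at the scale $Q$, the Borel transform of the Adler function is [2]

$$B(u)=\frac{32}3\,\frac{e^{5u/3}}{2-u}\sum_{j\ge2}\frac{(-1)^j\,j}{\big(j^2-(1-u)^2\big)^2}.\tag{30}$$

It is bounded by $Ce^{5\,\mathrm{Re}\,u/3}(1+|u|)\rho^{-3}$. Hence it belongs to $\mathcal H$ for every $p>1$ and $\sigma>5/3$. With the one-loop relation $t=\ln(Q^2/\Lambda^2)$, the series (14) converges for all complex momenta with $|Q^2|>e^{\sigma}\Lambda^2$, including timelike ones.

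The models of [23], used for the tests in [6], are finite sums of terms $(j\mp u)^{-\gamma}$ and a polynomial. They are bounded by $Ce^{C\ell}$ everywhere and by a power of $k$ on the arcs. They belong to $\mathcal H$ for every $p>1$ and $\sigma>0$.

The function (30) is single valued, and the branch of each term in the models of [23] depends on at most one letter of $\epsilon$. In both cases all averages coincide with the PV. Tests on these models alone therefore cannot reveal the defect (29).

### 5.2 A nonlinear example

Let $v=\sum n!\,t^{-n-1}$, which solves $v'+v=1/t$. Put $f=v/t$ and $G=f/(1-f)$. The series $G$ solves the Riccati equation

$$G'=\frac{(1+G)^2}{t^2}-\Big(1+\frac1t\Big)G(1+G).\tag{31}$$

We first check the growth condition. The equation for $v$ implies that the Borel transforms $V_r$ of $v^r$ satisfy

$$V_1=\frac1{1-u},\qquad V_r=\frac r{r-u}\int_0^uV_{r-1}\,du' .$$

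Continue them along $[0,\frac12]$, where we set $\rho=\frac12$, and then along a nearly shortest path for $ds$. The Euclidean length and the $ds$-length of the whole path are at most $L=\ell+2$. On it, $|r/(r-u)|\le(1+L)/\rho$ and $1/\rho\le2e^L$. Iteration gives

$$|V_r|\le2(1+L)e^L\,\frac{[L(1+L)]^{r-1}}{(r-1)!}.$$

Division by $t^r$ adds $r$ integrations, which cost a factor of at most $L^r/r!\le e^L$. Summing over $r$, we find that $B_G$ is holomorphic on the whole surface and $|B_G|\le Ce^{C\ell^2}$.

Next, $B_f=-\ln(1-u)$, whose median is $-\ln|1-u|$. By multiplicativity, the median of $B_{f^r}$ is the $r$-th convolution power of this function. Choose $\sigma$ so large that $\int_0^\infty e^{-\sigma u}|\ln(1-u\pm i0)|\,du<1$. The convolution powers are then summable in $L^1(e^{-\sigma u}du)$, and the second term of (11) is finite. Thus $B_G\in\mathcal H$ for every $p>2$.

By Theorem 1, for real $t>\sigma$ the median expansion converges to

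$$G_{\rm med}=\frac{f_0}{1-f_0},\qquad f_0=\frac{e^{-t}\,\mathrm{Ei}(t)}t ,\tag{32}$$

which is an exact real solution of (31). The lateral sums are obtained by replacing $f_0$ with $f_0\pm i\Delta$, where $\Delta=\pi e^{-t}/t$. Therefore

$$\mathrm{PV}[G]-G_{\rm med}=-\frac{\Delta^2}{(1-f_0)\big[(1-f_0)^2+\Delta^2\big]} .\tag{33}$$

Every other solution of (31) with the same asymptotic series differs from (32) at order $\Delta$, so the PV sum is not a solution. Any expansion converging to it retains the error (33) in the limit of infinite order. The error of (14) tends to zero, within the upper bound in (16).

## 6 Summary and conclusions

We have extended the method of conformal mappings from the PV prescription to all averaged Borel sums, including the multiplicative ones. The expansion (14) converges throughout the half-plane $\mathrm{Re}\,t>\sigma$ and is optimal at every order. For the median sum, the exact exponent of convergence is $(\mathrm{Re}\,t-\sigma)/\ln(3+2\sqrt2)$, and the explicit approximants (21) attain it. No multiplicative average of the type (2) admits a stretched-exponential rate.

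The results rest on the continuation of the Borel transform to all sheets and on the bound (11). This requires more analyticity than the cut plane of [6], and like that assumption it is unproved in full QCD. The estimates describe the worst case at large order. We have made no numerical tests and make no claim about the accuracy at the four orders known for the Adler function. It remains open whether some multiplicative average, with very small weights on alternating words, converges faster than every power of $N$ while respecting the bound (17).
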